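# An exact microlocal product formula for epsilon factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi's epsilon cycle computes the local and global epsilon factors of an ℓ-adic sheaf modulo roots of unity. We remove this ambiguity in positive characteristic, in every dimension and for arbitrary ramification. We prove that the local epsilon factor of the vanishing cycles of a function depends only on a bounded jet of the function. This gives an exact epsilon cycle on a jet bundle over the singular support, and an exact product formula for the determinant of cohomology. In odd characteristic $p$, and modulo $p$-power roots of unity, the cycle descends to the singular support up to a Hessian sign. It then defines local factors, with a product formula, for 1-forms that need not be closed.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, and let $\ell\ne p$. The coefficient ring $\Lambda$ is either a finite local ring of residue characteristic $\ell$ or the ring of integers of a finite extension of $\mathbb Q_\ell$. Fix a nontrivial character $\psi:\mathbb F_p\to\Lambda^\times$. A *sheaf* is a constructible complex of finite tor-dimension, and $R\Gamma$ denotes geometric cohomology.

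### 1.1. Previous results

On a curve, Laumon's product formula [L] writes $\det R\Gamma(X,F)$ as a product of local constants attached to a 1-form. Yasuda [Y] and Guignard [G1] extended it to perfect fields and torsion coefficients.

In higher dimension, Beilinson [B1] factored the determinant of Betti cohomology by means of a 1-form and the singular support, and asked for an ℓ-adic counterpart. De Rham versions are due to Patel [Pa] and Groechenig [Gr]. The main ℓ-adic results are as follows.

- T. Saito [S1] treated tamely ramified sheaves. Umezaki, Yang and Zhao [UYZ] proved the formula for twisting by a lisse sheaf.
- Takeuchi [T1] constructed a cycle on the singular support that computes local and global epsilon factors **modulo all roots of unity**. In particular it does not see signs. In [T3] he computed the local factors of the constant sheaf exactly, and raised the problem of an exact theory for all sheaves.
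- Guignard [G2] proved an exact factorization on any proper scheme. His local terms are built by iterating vanishing cycles and refined Artin conductors along auxiliary pencils. They depend on these choices and are not expressed through the singular support.
- Zhou [Z] showed that on a surface vanishing cycles generically depend only on a finite jet of the test function, and conjectured finite-jet dependence in higher dimension.

### 1.2. Notation

For a connected scheme $T$ put
$$R(T)=\mathbb Z\oplus \operatorname{Hom}_{\rm cont}(\pi_1T,\Lambda^\times).$$
For disconnected $T$, take the product over the components. A lisse sheaf $G$ has the class $[G]=(\operatorname{rk}G,\det G)$, and $R(T)$ is a quotient of the Grothendieck ring of lisse sheaves. Thus *sums in $R(T)$ are products of determinants*. Finite étale direct image induces maps $\operatorname{Tr}$ satisfying the projection formula. Put $\mathbb L=[\Lambda(-1)]$.

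Let $X$ be smooth of finite type and of pure dimension $n$. Let $F$ be a sheaf on $X$, and let $C=SS(F)\subset T^*X$ be its singular support, which has pure dimension $n$ [B2]. A point $x$ is *characteristic* for a 1-form $\omega$ if $\omega(x)\in C$. It is characteristic for a function $f$ if it is so for $df$.

At an isolated characteristic point of $f$, let $\Phi=R\Phi_f(F)_x$ and put
$$e_x(F,f)=-\bigl(\operatorname{dimtot}\Phi,\ \varepsilon_0(\Phi,dt)\bigr)\in R(k(x)).$$
Here $\varepsilon_0$ is the usual local epsilon character [T1, §3.1]. The *total factor* of a finite set of points is $\sum_x\operatorname{Tr}_{k(x)/k}e_x$.

If $k=\mathbb F_q$, the homomorphism $(m,\chi)\mapsto(-1)^m\chi(\mathrm{Frob})^{-1}$ sends $\operatorname{Tr}e_x$ to the classical Deligne–Langlands constant of $\Phi$. It sends $[R\Gamma(X,F)]$ to the global factor $\varepsilon(X,F)=\det(-\mathrm{Frob},R\Gamma(X,F))^{-1}$.

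### 1.3. Results

Let $I$ be the ideal of $C$, and let $\mu_x(f)$ be the length of $\mathcal O_{X,x}/(df)^*I$. Let $J^r\to C$ be the affine bundle of $r$-jets of functions $f$, modulo constants, with $df(x)\in C$.

**Theorem 1 (the exact epsilon cycle).**

(a) *There is an integer $M$, depending only on $(X,F)$, such that the following holds over every perfect extension of $k$. If $\mu\geq1$, $\mu_x(f)\le\mu$ and $g\equiv f \bmod \mathfrak m_x^{M\mu}$, then $e_x(F,g)=e_x(F,f)$. If $\Lambda$ is finite, the local Fourier transforms of $R\Phi_f(F)_x$ and $R\Phi_g(F)_x$ are isomorphic.*

(b) *For large $r$ there are a dense open subset $J^\circ\subset J^r$ and a class $\mathcal E(F)\in R(J^\circ)$ whose value at any jet $j^r_xf\in J^\circ$ is $e_x(F,f)$.*

A projective variety has no nonconstant functions, but characteristic $p$ provides a substitute, familiar from Kollár's work [K]. If $s$ is a homogeneous form of degree $N$ divisible by $p$, then $ds$ is a global section of $\Omega^1(N)$. Since $C$ is conical, the characteristic points of $s$ are well defined. At such a point put
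$$e_x(F,s)=e_x(F,s/l^N),$$
where $l$ is a linear form with $l(x)\ne0$.

For the next theorem assume:

$(*)$ $\Lambda$ is finite, or the ℓ-adic cyclotomic character of $k$ has infinite image.

This holds for finite fields and for perfections of finitely generated fields. Adjoin to $R(k)$ a formal square root of the cyclotomic character. Then $2\mathbb L^{1/2}=1+\mathbb L$, and $N\mathbb L^{j/2}\in R(k)$ for even $N$.

**Theorem 2 (the exact product formula).** *Let $F$ be a sheaf on $\mathbb P^n$. Let $\mathbb P^n=X_0\supset X_1\supset\dots\supset X_n$ be a complete flag of linear subspaces that are properly $SS(F)$-transversal. There is an integer $N_0$ with the following property. Let $N$ be a positive multiple of $N_0$, and let $s$ be any form of degree $N$ with finitely many characteristic points. Then $e_x(F,s)$ is independent of $l$, and*
$$[R\Gamma(\mathbb P^n,F)]=\sum_x\operatorname{Tr}e_x(F,s)+N\sum_{j=1}^n(1-N)^{j-1}\,\mathbb L^{j/2}\,[R\Gamma(X_j,F)].\tag{1}$$

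A general flag and a general $s$ satisfy the hypotheses. The theorem covers every projective variety $X\subset\mathbb P^n$, by extension by zero. If $X$ is smooth, the characteristic points and local factors are those of $s|_X$.

The determinant of the last term of (1) is an $N$-th power. On a curve it accounts for the poles of $d(s/l^N)$ and the power of $q$ in Laumon's formula. It can be eliminated altogether.

**Corollary.** *Assume $(*)$, and let $F$ be a sheaf on a projective variety $X\subset\mathbb P^n$. Let $N$ be sufficiently divisible. Let $s_m$ denote any form of degree $mN$ with finitely many characteristic points. Then*
$$[R\Gamma(X,F)]=\sum_{m=1}^{n+1}(-1)^{m-1}\binom{n+1}{m}\sum_x\operatorname{Tr}e_x(F,s_m).$$
*If $\Lambda$ is finite, one form suffices:*
$$\det R\Gamma(X,F)=\prod_x\det\operatorname{Tr}e_x(F,s_1).$$

Over $\mathbb F_q$ the last formula reads
$$\varepsilon(X,F)=\prod_{x\,:\ ds(x)\in SS(F)}\varepsilon_0\bigl(R\Phi_{s/l^N}(F)_x,\,dt\bigr).$$

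Our last result concerns arbitrary 1-forms. Define $R'(T)$ like $R(T)$, with $\Lambda^\times$ replaced by $A=\Lambda^\times/\mu_{p^\infty}(\Lambda)$. For $p\neq2$ and a unit $u$, let $\langle u\rangle$ be the rank one class of the quadratic character defined by $\sqrt u$.

Suppose that $c=\omega(x)$ is a smooth point of $C$. The determinant of the map $T_cC\to T_c(T^*X)/T_c\,\omega(X)=T_x^*X$ is an element
$$\operatorname{Jac}_x(\omega)\in(\Omega^n_C\otimes\Omega^n_X)_c .$$
Call $x$ *transversal* if $c$ is smooth and this element is nonzero. Let $\widetilde C$ be the $\mathbb G_m$-torsor of nonzero elements of $\Omega^n_C\otimes\Omega^n_X$ over the smooth locus of $C$.

**Theorem 3 (arbitrary 1-forms).** *Let $p\ne2$.*

(a) *There is a unique $\mathcal E'(F)\in R'(\widetilde C)$ with $\mathcal E'(\lambda j)=\langle\lambda\rangle\mathcal E'(j)$ such that*
$$e_x(F,f)=\mathcal E'(\operatorname{Jac}_x df)\quad\text{in }R'(k(x))$$
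*at all transversal points, over all perfect extensions of $k$. Its rank is the multiplicity of the characteristic cycle.*

(b) *The rule $e'_x(F,\omega)=\mathcal E'(\operatorname{Jac}_x\omega)$ extends uniquely to all isolated characteristic points of all 1-forms so as to be continuous in linear families, in the sense of* (F3) *below. These factors are étale local, and $e'_x(F,df)=e_x(F,f)$ in $R'(k(x))$.*

(c) *Let $X$ be smooth and projective, and let $\omega\in H^0(X,\Omega^1_X)$ have finitely many characteristic points. Then, as characters $G_k\to A$,*
$$\det R\Gamma(X,F)=\prod_x\det\operatorname{Tr}e'_x(F,\omega).$$
*If $\Lambda$ is finite, the same holds for $\omega\in H^0(X,\Omega_X^1(N))$ with $N>0$ sufficiently divisible.*

Thus the signs lost in [T1] are governed by rank one local systems over $SS(F)$ and a Hessian determinant. For the constant sheaf this is the discriminant found in [T3].

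**Scope.** The $p$-power roots of unity cannot be omitted from Theorem 3(a). Take the Artin–Schreier sheaf of $x^{-m}$ on $\mathbb A^1_{\mathbb F_p}$, extended by zero, with $p\nmid m(m+1)$. The factors of $x$ and $x+cx^{m+1}$ differ by $\psi(\pm m(m+1)c)$. So an exact theory needs jets of arbitrarily high order. We do not define the $p$-primary part of the local factor of a general 1-form. Our formulas are identities of Galois characters; we do not construct canonical isomorphisms of determinant lines.

## 2. Preliminaries

In §§2–5, $C$ may be any closed conical subset of pure dimension $n$ containing $SS(F)$. For a $C$-transversal subvariety $H$, write $C_H$ for the image of $C|_H$ in $T^*H$. It contains $SS(F|_H)$.

We abbreviate "universally locally acyclic" to ULA. The symbol $\mathcal L(a/z)$ denotes the Artin–Schreier sheaf of $a/z$, extended by zero along $z=0$. We use the following known results.

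**(F1) Fourier description** ([L, 3.5.1.1], [T2, §3]). For rational $x$, put
$$W_x(F,f)=R\Psi_z\bigl(F\otimes\mathcal L((f-f(x))/z)\bigr)_x,$$
a complex of $G_{k((z))}$-modules. The nearby cycles of $f$ commute with base change [S2, Prop. 2.8], so pushing forward along $f$ identifies $W_x$ with the local Fourier transform $\mathcal F^{(0,\infty)}(\Phi)[-1]$. Its determinant is tame. The class $e_x(F,f)$ is the restriction of $[W_x]$ along a fixed splitting of the tame abelianized Galois group.

**(F2) Scaling** ([Y], [T1, §3.1]). Replacing $f$ by $\lambda f$, with $\lambda\in k(x)^\times$, multiplies $\varepsilon_0$ by the local symbol of $\det\Phi$ and $\lambda$. This symbol is bimultiplicative and is trivial on unramified characters.

Let $w_\Lambda$ be the order of the torsion subgroup of $\Lambda^\times$. Under $(*)$ the character $(\det\Phi)^{w_\Lambda}$ is unramified; in the ℓ-adic case this is because $\mathbb Z_\ell(1)$ has finite coinvariants. Hence
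$$e_x(F,\lambda^Nf)=e_x(F,f)\qquad\text{if }w_\Lambda\mid N.$$
Condition $(*)$ passes to all the extensions of $k$ over which we use this.

**(F3) Continuity** ([T2, §4], recalled in [T1, §4.2]; for ranks, [S2, Prop. 2.16]). Let $S$ be smooth over $k$, and let $D\to S$ be smooth. Let $h:D\to X$ be a morphism that is $C$-transversal on every fibre, and let $\phi$ be a function on $D$. Let $Z\subset D$ be the closed set of fibrewise characteristic points of $\phi$. Then $h^*F$ is ULA over $S$, and is ULA over $\mathbb A^1_S$ outside $Z$.

*Let $y\in Z$ be isolated in its fibre over $s\in S$, so that the henselization $Z_{(y)}$ is finite over $S_{(s)}$. There is a class in $R(S_{(s)})$ whose pull-back to any perfect field $K$ over $S_{(s)}$ is the total factor of the points of $Z_{(y)}\otimes K$.*

Take $S=\mathbb A^1$ and $s=0$, and let $K$ be the perfection of the fraction field of $S_{(0)}$. Then $R(S_{(0)})=R(k)$ injects into $R(K)$. So *the characteristic points of $D_K$ that specialize to $y$ have total factor $\operatorname{Tr}e_y$.* We call this *conservation*.

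One example will be used twice. Suppose that the zero scheme $H$ of a function $a$ is a smooth $C$-transversal divisor. The deformation to the normal cone
$$D=\{(x,w,\lambda): a(x)=\lambda w\}\longrightarrow\mathbb A^1_\lambda\tag{2}$$
satisfies the hypotheses of (F3). Its fibres are $X$ for $\lambda\ne0$ and $H\times\mathbb A^1_w$ for $\lambda=0$. The conical set on the special fibre is $C_H\times0$.

**(F4) The product formula on $\mathbb P^1$** ([L, 3.2.1.1], [Y], [G1]). Let $g:X\to\mathbb P^1$ be proper with finitely many characteristic points, none of them over $\infty$. The product formula for $Rg_*F$ and $dt$, together with the Grothendieck–Ogg–Shafarevich formula, gives
$$[R\Gamma(X,F)]=(1+\mathbb L)[R\Gamma(g^{-1}(\infty),F)]+\sum_x\operatorname{Tr}e_x(F,g).$$

**(F5) Local acyclicity.** Let $\Lambda$ be finite.

1. The sheaf $\mathcal L(t/z)$ on $\mathbb A^2$ is ULA over the $z$-line [L, 1.3.1.2].
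2. Let $G$ be ULA for a morphism $h$ of schemes over a valuation ring of rank one. Then $R\Psi(G\otimes h^*K)\cong G\otimes h^*R\Psi K$ ([I1, 2.10], [HS, §3]).
3. A sheaf is ULA if it has no vanishing cycles after base change to any rank one valuation ring with algebraically closed fraction field. If it becomes ULA over a cofiltered limit of affine base schemes, it does so at a finite stage [HS, §§3–4].

We record a few computations.

**Lemma 2.1.**

(a) $e_{(x_1,x_2)}(F_1\boxtimes F_2,f_1+f_2)=e_{x_1}(F_1,f_1)\,e_{x_2}(F_2,f_2)$.

(b) $e_0(\Lambda,xy)=\mathbb L$ *on* $\mathbb A^2$.

(c) *If $d$ is odd and prime to $p$, and $c\in k^\times$, then* $e_0(\Lambda,cw^d)=-\frac{d-1}2(1+\mathbb L)$.

(d) *If $8p\mid N$ and $c\in k^\times$, then $\operatorname{Tr}(1)=N-1$ for the algebra $k[w]/(w^{N-1}-c)$.*

*Proof.* Part (a) follows from (F1) and the Künneth formula for nearby cycles [I2, 4.7]; see also [T1, §3.4]. In (b) we have $\Phi=\Lambda(-1)[-1]$.

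For (c) we may use ℓ-adic coefficients. Laumon's stationary phase gives $W_0=H^1_c(\mathbb A^1,\mathcal L(cw^d/z))[-1]$, and this $H^1_c$ has rank $d-1$. Cup product composed with $w\mapsto-w$ is a nondegenerate alternating pairing on it with values in $\Lambda(-1)$. So its determinant is $\Lambda(-(d-1)/2)$.

In (d), the Galois group permutes the roots by maps $i\mapsto p^ji+i_0$ of $\mathbb Z/(N-1)$. Translations are even, since $N-1$ is odd. By Zolotarev's lemma, multiplication by $p$ has sign $\left(\frac p{N-1}\right)$, which equals $1$ by quadratic reciprocity. ∎

**Lemma 2.2 (Lagrange multipliers).** *Let $B=\{b=0\}\subset X$ be a smooth $C$-transversal divisor. Let $y$ be an isolated characteristic point of $f|_B$. The function $f+\eta b$ on $X\times\mathbb A^1_\eta$ has finitely many characteristic points above $y$, and their total factor is $\mathbb L\cdot\operatorname{Tr}e_y(F|_B,f)$.*

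*Proof.* The characteristic points are given by $b=0$ and $df+\eta\,db\in C$. By transversality they are finite over the characteristic set of $f|_B$. Shrink $X$ so that they all lie above $y$, and call them $(y,\eta_i)$.

Form the family (2) for $b$, and consider the function $f+\eta w$ on $D\times\mathbb A^1_\eta$. For $\lambda\ne0$ it is $f+(\eta/\lambda)b$, with characteristic points $(y,\,w=0,\,\eta=\lambda\eta_i)$. These all specialize to the unique characteristic point of $f|_B+\eta w$. Now apply conservation and Lemma 2.1(a),(b). ∎

## 3. Finite determinacy

On a ball of radius $|z|^{1-1/p}$, every phase $f/z$ is affine-linear up to a regular function. Linear phases form a family of finite type, so a compactness argument gives a bound that is uniform in $f$. The deformation $F\otimes\mathcal L(f/z)$ goes back to [L] and is also central in [A]. Related qualitative vanishing results appear in [SXY].

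Let $\Lambda$ be finite and $X=\mathbb A^n$. Put $S=T^*\mathbb A^n\times\mathbb A^1$, with coordinates $(y,\xi,\delta)$. On $\mathbb A^n_w\times S$ consider
$$\mathcal G=F(y+\delta^{p-1}w)\otimes\mathcal L(\xi\cdot w/\delta).$$

**Lemma 3.1.** *There is an $M_0\geq1$ such that $\mathcal G_T$ is ULA over $T$ for every $T\to S$ with $\delta\in I^{M_0}\mathcal O_T$.*

*Proof.* Put $S_0=S$. Obtain $S_m$ from $S_{m-1}$ by adjoining variables $c_i$ with the relation $\delta=\sum c_ig_i$, where the $g_i$ generate $I^m$. A scheme $T$ with $\delta\in I^m\mathcal O_T$ maps locally to $S_m$. By (F5.3) it suffices to show that $\mathcal G_V$ has no vanishing cycles, for each rank one valuation ring $V$ over $\varprojlim S_m$ with algebraically closed fraction field.

If $\delta=0$ in $V$, then $\mathcal G_V=0$. If $\delta$ is a unit, then after a change of coordinates $\mathcal G_V$ is a constant family tensored with a lisse sheaf.

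In the remaining case, $0\ne\delta\in\bigcap_m(IV)^m$. Since $V$ has rank one, this forces $IV=V$. So the reduction $(\bar y,\bar\xi)$ is not in $C$. We must show that $R\Psi\mathcal G_V=0$.

On $\mathbb A^n_x\times\mathbb A^n_\eta$ over $V$ put
$$K=F(x)\otimes\mathcal L(u/\delta^p),\qquad u=(\xi+\delta\eta)\cdot(x-y).$$
By the definition of singular support, $F(x)$ is ULA for the map $(x,\xi')\mapsto(\xi'\cdot x,\xi')$ wherever $(x,\xi')\notin C$. By base change it is ULA for $(u,\eta)$ near $\{\bar y\}\times\mathbb A^n$. Then (F5.1) and (F5.2) give
$$R\Psi K|_{\{\bar y\}\times\mathbb A^n}=0.\tag{3}$$

Define $Y\subset\mathbb A^n_x\times\mathbb P^n$ over $V$ by the condition that $(\delta^{p-1},x-y)$ be proportional to $(w_0,\dots,w_n)$. The map $Y\to\mathbb A^n_x$ is proper and is an isomorphism on generic fibres. Its fibre over $\bar y$ is $\mathbb P^n$. The chart $w_0=1$ is $\mathbb A^n_w$, with $x=y+\delta^{p-1}w$.

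On the generic fibre of $Y\times\mathbb A^n_\eta$ we have $K=\mathcal G_V\otimes\mathcal L(\eta\cdot w)$. By (F5.1), the extension by zero of $\mathcal L(\eta\cdot w)$ to $\mathbb P^n\times\mathbb A^n_\eta$ is ULA over $\mathbb P^n$. By (F5.2), the nearby cycles of $K$ on $Y\times\mathbb A^n_\eta$ therefore vanish along $w_0=0$. Elsewhere they equal $R\Psi\mathcal G_V\otimes\mathcal L(\eta\cdot w)$.

By proper base change, the left side of (3) is the Fourier transform of $R\Psi\mathcal G_V$. Fourier inversion gives $R\Psi\mathcal G_V=0$. ∎

**Proof of Theorem 1(a).** Cover $X$ by finitely many affine open sets and embed each in an affine space. Extending $F$ by zero and lifting $f$ changes neither $\Phi$ nor $\mu_x(f)$. So we may assume that $X=\mathbb A^n$. After extending $k$ we may assume that $x$ is rational and $f(x)=0$. The constant $M_0$ is unaffected.

*First let $\Lambda$ be finite.* Take $M=p^2M_0$, and let $a$ be the least power of $p$ with $a\ge M_0\mu$. Write $\mathfrak m=\mathfrak m_x$. Then $g-f\in\mathfrak m^{pa+1}$. We have $\mathfrak m^\mu\subset(df)^*I$, and Nakayama's lemma gives $\mathfrak m^\mu\subset(dg)^*I$.

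Put $\delta=\pi^a$ and $z=\delta^p$. The extension $k((\pi))/k((z))$ is purely inseparable, so it does not change the Galois group.

Let $Y$ be the blow-up of $\mathbb A^n\times\mathbb A^1_\pi$ at $(x,0)$. Let $E\cong\mathbb P^n$ be the exceptional divisor, and let $E_\infty\subset E$ be the hyperplane cut out by the strict transform of $\pi=0$. Put $K_f=F\otimes\mathcal L(f/z)$. By proper base change,
$$W_x(F,f)=R\Gamma(E,R\Psi K_f).$$

We claim that $R\Psi K_f$ vanishes at every geometric point $P$ of $E_\infty$. Near $P$ we have $\pi\in\mathfrak m\mathcal O_Y$. So the map $(y,df(y),\delta)$ from a neighbourhood of $P$ to $S$ satisfies $\delta\in I^{M_0}\mathcal O_Y$. By Lemma 3.1, $\mathcal G_Y$ is ULA over $Y$ near $P$.

The action $y\mapsto y+\delta^{p-1}w$ of $\mathbb G_a^n$ fixes $(x,0)$, so it lifts to $Y$. The action map $\alpha:Y\times\mathbb A^n_w\to Y$ is smooth and commutes with $\pi$. In the strict henselization at $(P,0)$, Taylor's formula gives
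$$\frac{f(y+\delta^{p-1}w)}{z}=\frac{f(y)}z+\frac{df(y)\cdot w}{\delta}+\delta^{p-2}c$$
with $c$ regular. Hence $\alpha^*K_f\cong\mathcal G_Y\otimes\mathcal L(f(y)/z)$ there. The second factor is pulled back from $Y$. The first is ULA over $Y$ and has zero stalk at $(P,0)$. By smooth base change and (F5.2),
$$(R\Psi K_f)_P=(R\Psi\,\alpha^*K_f)_{(P,0)}=0.$$

It follows that $W_x(F,f)=R\Gamma_c(E\setminus E_\infty,R\Psi K_f)$, and likewise for $g$. Near $E\setminus E_\infty$ we have $\mathfrak m\mathcal O_Y\subset\pi\mathcal O_Y$. So $(g-f)/z$ is regular there and vanishes on $E$. Thus $R\Psi K_g\cong R\Psi K_f$ on $E\setminus E_\infty$, compatibly with the Galois action. Therefore $W_x(F,g)\cong W_x(F,f)$, and (F1) gives $e_x(F,g)=e_x(F,f)$.

*Now let $\Lambda$ be ℓ-adic.* Take the constant $M$ of the reduction of $F$ modulo the maximal ideal of $\Lambda$. Consider the family $f+\tau(g-f)$. By Nakayama's lemma, its characteristic locus near $\{x\}\times\mathbb A^1_\tau$ is that line. So (F3) gives a class in $R(\mathbb A^1)$ whose values are the local factors.

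The geometric monodromy of this class is pro-$p$, as for any character of $\mathbb A^1$. It is also pro-$\ell$, because it is trivial modulo the maximal ideal by the finite case. Hence the class is constant. ∎

## 4. Generic jets and change of frame

The next lemma uses Poonen's device of adding $p$-th powers to partial derivatives [Po].

**Lemma 4.1.** *Let $t_1,\dots,t_n$ be étale coordinates centred at a geometric point $x$, and let $\omega$ be a 1-form. For general linear forms $l_i(t)$, the form $\omega+d(\sum t_il_i^p)$ has at most an isolated characteristic point at $x$.*

*Proof.* The map $(y,c)\mapsto\omega(y)+\sum c_i^p\,dt_i$ is a homeomorphism $X\times\mathbb A^n\to T^*X$. So the inverse image $C'$ of $C$ has dimension $n$. It maps quasi-finitely to $\mathbb A^n_t\times\mathbb A^n_c$, and a general linear subspace $c=l(t)$ meets the image in a finite set. ∎

For $r>\mu$, the condition $\mu_x(f)\le\mu$ is an open condition on the $r$-jet of $f$. Apply Lemma 4.1 at one point of each component of $C$. We obtain a $\mu_0\geq 1$ such that $\mu_x(f)\le\mu_0$ on a dense open subset of $J^r$, for every $r>\mu_0$. The jets with $\mu_x(f)>\mu_0$ then have codimension greater than $n$ in the bundle of all $r$-jets.

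**Proof of Theorem 1(b).** Take $r\ge M\mu_0$ and choose local étale coordinates. Each jet is represented by a unique polynomial of degree at most $r$ without constant term. This gives a family of functions over $J^r$, with a marked characteristic point.

Over a smooth dense open set $J^\circ$, we have $\mu_x\le\mu_0$ and the marked section is open in the characteristic locus. There (F3) gives a class $\mathcal E(F)$. By Theorem 1(a), it computes $e_x(F,f)$ for every function with the given jet. In particular it is independent of the coordinates. ∎

The set $J^\circ$ can be taken to contain all transversal jets, because the characteristic locus is étale over $J^r$ at those points.

**Proposition 4.2.** *Assume $(*)$. Let $Q\ge M\mu_0$ be a power of $p$, and let $N$ be a multiple of $Qw_\Lambda$. Then*
$$e_x(F,u^Nf)=e_x(F,f)$$
*for every unit $u$ and every isolated characteristic point $x$ of every function $f$.*

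*Proof.* We may assume that $x$ is rational. We have $u^Nf\equiv u(x)^Nf\bmod\mathfrak m_x^Q$. So if $\mu_x(f)\le\mu_0$, the result follows from Theorem 1(a) and (F2).

In general, let $V$ be the space of polynomials of degree at most $\mu_0+1$ in étale coordinates. The families $f+v$ and $u^N(f+v)$, for $v\in V$, have the same characteristic locus because $d(u^N)=0$. By (F3) they define two classes in $R(V_{(0)})$.

By the codimension estimate above, all characteristic points of the generic member have length at most $\mu_0$. So the two classes agree at the generic point. Since $V_{(0)}$ is normal, they are equal. ∎

## 5. Proof of the product formula

Replacing $k$ by the perfection of $k(t)$ is injective on $R(k)$, so we may assume that $k$ is infinite. Choose $N_0$ divisible by $8p$, by $2w_\Lambda$, and by the integers of Proposition 4.2 for all the pairs $(F|_{X_j},C_{X_j})$. Fix a positive multiple $N$ of $N_0$.

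By Proposition 4.2, $e_x(F,s)$ is independent of $l$. For a form $s$ with finitely many characteristic points, let $P(s)$ be their total factor.

**Proposition 5.1.** *Such forms exist. The class $P(s)$ is independent of $s$, and its value over an extension of $k$ is the image of its value over $k$.*

*Proof.* Let $V=H^0(\mathbb P^n,\mathcal O(N))$, and let $\Gamma\subset\mathbb P^n\times V$ be the characteristic locus. It is proper over $V$. It has pure dimension $\dim V$, with one irreducible component above each component of $C$.

By Lemma 4.1, each component contains a point at which $\Gamma\to V$ is quasi-finite. So the non-quasi-finite locus has dimension less than $\dim V$. Its fibres have positive dimension, so its image has codimension at least $2$. Let $V^\circ$ be the complement of that image.

By (F3) and Proposition 4.2, the values $P(s)$ come from a class in $R(V^\circ)$. By Zariski–Nagata purity this class extends to $V$. By (F2), its pull-backs to $\mathbb A^1\times V$ along $(\lambda,s)\mapsto\lambda^Ns$ and $(\lambda,s)\mapsto s$ agree generically, hence everywhere. Setting $\lambda=0$ shows that it is constant. ∎

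Write $P_j$ for this constant on $X_j$, and put $G_j=[R\Gamma(X_j,F)]$. Both are $0$ for $j>n$.

**Proposition 5.2.** *For $0\le j<n$,*
$$P_j=G_j-(1+\mathbb L)G_{j+1}+\mathbb L\,G_{j+2}-\tfrac{N-2}2(1+\mathbb L)P_{j+1}+(N-1)\mathbb L\,P_{j+2}.$$

*Proof.* We may take $j=0$. Choose linear forms $a,b$ with $H=X_1=\{a=0\}$ and $B=X_2=\{a=b=0\}$. By proper transversality and a dimension count, a general $s$ has these properties:

- $s$ has no characteristic point on $H$;
- $s|_H$ has finitely many characteristic points, none of them on $B$;
- $s|_B$ has finitely many characteristic points.

Let $K$ be the perfection of the fraction field of the henselization of $\mathbb A^1_\nu$ at $0$. Put $\lambda=\nu^N$ and
$$s_\lambda=s+\lambda^{1-N}a^{N-1}b .$$
Along $H$ we have $ds_\lambda=ds$. So the characteristic locus of $s_\lambda$ misses $H$, and is therefore finite. By Proposition 5.1 its total factor is $P_0$. We sort its points according to their specializations at $\nu=0$.

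*Points specializing outside $H$.* We have
$$s_\lambda/a^N=\lambda^{1-N}\bigl(b/a+\lambda^{N-1}s/a^N\bigr),$$
and the scalar $\lambda^{1-N}$ is an $N$-th power. By (F2) and conservation, these points contribute the total factor of $b/a$ on $\mathbb P^n\setminus H$, provided that $b/a$ has finitely many characteristic points.

Blow up $B$, so that $b/a$ becomes a morphism to $\mathbb P^1$. By the transversality of $H$ and $B$, this morphism has no characteristic point over $\infty$ or on the exceptional divisor. Its characteristic locus is thus proper and affine, hence finite. The cohomology of the blow-up has class $G_0+\mathbb L G_2$. By (F4) the contribution is
$$G_0-(1+\mathbb L)G_1+\mathbb L\,G_2.\tag{4}$$

*Points specializing to some $y\in H$.* Trivialize $\mathcal O(1)$ near $y$, so that $s,a,b$ become functions. Put $w=a/\lambda$. Then
$$s_\lambda=s+w^{N-1}b,\qquad ds_\lambda=ds+w^{N-1}\Bigl(db-\frac ba\,da\Bigr).$$

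We claim that $|w|\le1$ at the characteristic point. Suppose that $|w|>1$. Divide $ds_\lambda$ by the larger of $w^{N-1}$ and $w^{N-1}b/a$, and specialize. Since $C$ is closed and conical, we get a covector in $C$ at $y$. If $y\notin B$ it is a nonzero multiple of $da$. If $y\in B$ it is a nonzero combination of $da$ and $db$. Both contradict transversality.

So the point specializes to a point of the special fibre of the family (2), pulled back by $\lambda=\nu^N$. By conservation, the contribution is the total factor of the function
$$s|_H+w^{N-1}b\quad\text{on }H\times\mathbb A^1_w ,$$
with $F|_H$ pulled back. Its characteristic points are given by
$$w^{N-2}b=0,\qquad d(s|_H)+w^{N-1}db\in C_H.$$
They are isolated, and they are of two kinds.

1. We have $w=0$, and $y$ is characteristic for $s|_H$. Then $b(y)\ne0$. An étale change of the coordinate $w$ turns the function into $s|_H+b(y)w^{N-1}$. By Lemma 2.1(a),(c), these points contribute $-\frac{N-2}2(1+\mathbb L)P_1$.
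2. We have $w\ne0$ and $y\in B$. These points are the preimages, under the étale map $\eta=w^{N-1}$, of the characteristic points of $s|_H+\eta b$. The latter all have $\eta\neq0$, because $s|_H$ has no characteristic point on $B$. By Lemmas 2.2 and 2.1(d), these points contribute $(N-1)\mathbb L\,P_2$.

Adding these two terms to (4) proves the identity in $R(K)$, and hence in $R(k)$. ∎

**Proof of Theorem 2.** Put $p_j=\mathbb L^{j/2}P_j$ and $g_j=\mathbb L^{j/2}G_j$, and set
$$u_j=p_j+(N-1)p_{j+1}-g_j+g_{j+1}.$$
Since $1+\mathbb L=2\mathbb L^{1/2}$, Proposition 5.2 says that $u_j=u_{j+1}$. On the point $X_n$ we have $\Phi=F[1]$ with trivial inertia action, so $P_n=G_n$ and $u_n=0$. Hence all $u_j$ vanish, and
$$p_0=\sum_{j\ge0}(1-N)^j(g_j-g_{j+1})=g_0-N\sum_{j\ge1}(1-N)^{j-1}g_j .$$
This is (1). ∎

**Proof of the Corollary.** We may again assume that $k$ is infinite. The hyperplanes with a conormal direction in $C$ form a set of dimension at most $n-1$. So a general hyperplane is properly transversal, and by induction a suitable flag exists.

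In degree $mN$, the last term of (1) is a polynomial in $m$ of degree at most $n$ without constant term. Taking the $(n+1)$-st finite difference gives the first formula. If $\Lambda$ is finite, then $N/2$ kills $\Lambda^\times$, so that term has trivial determinant. ∎

## 6. Arbitrary 1-forms

Now $p\ne2$ and $C=SS(F)$, and all classes are taken in $R'$. We first need a fact of linear algebra; compare [S2, §5].

**Lemma 6.1.** *Let $c=\omega(x)$ be a smooth geometric point of $C$. For a general quadratic form $Q$ in coordinates centred at $x$, we have $\operatorname{Jac}_x(\omega+dQ)\ne0$.*

*Proof.* Put $T_0=T_cC\cap T_x^*X$, and let $T_1\subset T_xX$ be the projection of $T_cC$. The subspaces $T_1$ and $T_0^\perp$ of $T_xX$ have the same dimension. The Jacobian is nonzero exactly when the induced map $T_1\to T_x^*X/T_0=(T_0^\perp)^\vee$ is bijective. This map is a fixed map minus the pairing given by the Hessian of $Q$.

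There is a symmetric form pairing $T_1$ and $T_0^\perp$ perfectly. Take it to be the identity on a basis of their intersection, and let it pair bases of two complements of that intersection. Since $p\ne2$, this form is a Hessian. A general multiple of it has the required property. ∎

### 6.1. A residue computation

Let $X$ be affine with étale coordinates $t_1,\dots,t_n$. Fix $r>p$ as in Theorem 1(b), and let $V_0$ be the span of the nonconstant monomials of degree at most $r$. Let $V'$ be a finite-dimensional space of 1-forms, and put $V=V_0\oplus V'$. Each $v=(f,\omega)\in V$ defines the form $\omega_v=df+\omega$. Let
$$\pi:\Gamma=\{(x,v):\omega_v(x)\in C\}\longrightarrow V.$$

Split off the linear monomials and write $V=\mathbb A^n\times V_1$. Then $\Gamma\cong C\times V_1$, and $\pi(x,\xi,v_1)=(\xi-\omega_{v_1}(x),v_1)$. So the Jacobian determinant of $\pi$ at $(x,v)$ is $\operatorname{Jac}_x(\omega_v)$. By Lemma 6.1, $\pi$ is generically étale on every component.

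Choose a rational $n$-form $\theta$ on $C$ that is nonzero on every component. Put $j=\operatorname{Jac}/\theta$, a rational function on $\Gamma$.

Over a strictly henselian discretely valued field, every $A$-valued character is tame. So a class $\alpha$ has a *residue* $\operatorname{res}\alpha\in\operatorname{Hom}(\widehat{\mathbb Z}'(1),A)$, where $\widehat{\mathbb Z}'(1)$ is the tame inertia group. We write residues additively. Let $\sigma$ be the residue of $\langle\text{uniformizer}\rangle$, so that $2\sigma=0$.

Consider a finite separable extension of such fields, with residue degree $f$ and different exponent $\mathfrak d$. Then $f$ is a power of $p$, and for $\alpha$ of rank $m$,
$$\operatorname{res}\operatorname{Tr}\alpha=f\cdot(\operatorname{res}\alpha+m\,\mathfrak d\,\sigma).\tag{5}$$
Indeed, corestriction acts on Kummer classes by the norm. The sign character is the quadratic character of the discriminant, whose valuation is $f\mathfrak d$.

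Let $\beta$ be a class at the generic points of $\Gamma$, of rank $m$. For a point $\gamma$ of codimension one, put
$$\rho_\gamma(\beta)=\sum_D f_D\cdot\bigl(\operatorname{res}_D\beta+m\operatorname{ord}_D(\theta)\,\sigma\bigr).$$
Here $D$ runs over the closed points of the normalization of the strict henselization $\Gamma^{\rm sh}_\gamma$, and $f_D$ is the residue degree of $D$.

Suppose that $\pi$ is quasi-finite at $\gamma$. The different is generated by the Jacobian, so $\mathfrak d_D=\operatorname{ord}_Dj+\operatorname{ord}_D\theta$. By (5), the trace of $\langle j\rangle\beta$ from $\Gamma^{\rm sh}_\gamma$ to $V^{\rm sh}_{\pi(\gamma)}$ has residue equal to a power of $p$ times $\rho_\gamma(\beta)$. Since $A$ has order prime to $p$,
$$\operatorname{Tr}(\langle j\rangle\beta)\text{ is unramified}\iff\rho_\gamma(\beta)=0.\tag{6}$$

### 6.2. Proof of Theorem 3(a) and (b)

First take $V'=0$, so that $\Gamma=J^r$. We claim that $\pi$ is quasi-finite at every point of codimension one.

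The non-quasi-finite locus lies in the non-transversal locus. The latter is nowhere dense and is a union of fibres of $J^r\to J^2$. A divisorial component of the former would be a component of the latter, and so would also be a union of such fibres. But by Lemma 4.1 every fibre contains a quasi-finite point. This proves the claim.

Define $\beta$ by $\mathcal E(F)=\langle j\rangle\beta$. By (F3) and (6), $\rho_\gamma(\beta)=0$ for every $\gamma$. This has two consequences.

- For $\gamma$ dominating a component of $C$, it says that $\beta$ is unramified at $\gamma$. So $\beta$ is unramified on the generic fibres of $J^r\to C$. These are affine spaces, and $A$ has order prime to $p$. Hence **$\beta$ comes from the generic points of $C$.**
- For $\gamma$ the generic point of $W\times V_1$, with $W\subset C$ a prime divisor, it is a relation among the residues of $\beta$ on the branches of $C$ through $W$. **This relation does not involve $V_1$.**

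In particular, by purity, $\beta$ is unramified wherever $C$ is smooth and $\theta$ is regular and nonvanishing. Put $\mathcal E'(\lambda\theta)=\langle\lambda\rangle\beta$. This is independent of $\theta$, so it is defined on all of $\widetilde C$.

The class $\mathcal E'$ satisfies the formula in (a) by Theorem 1(b). It is unique because the transversal jets form a smooth surjective family over the smooth locus of $C$ with geometrically connected fibres. So the local constructions glue. The rank is given by Saito's Milnor formula [S2, Thm. 5.9]. This proves (a).

Now let $V'$ be arbitrary, and pull $\beta$ back from $C$ to $\Gamma$. The two consequences above show that $\rho_\gamma(\beta)=0$ for every $\gamma$.

Let $x$ be a rational isolated characteristic point of $\omega=\omega_v$. Then $\Gamma_{(x,v)}\to V_{(v)}$ is finite. Take the trace of $\langle j\rangle\beta=\mathcal E'(\operatorname{Jac})$ along its generic fibre. By (6) this trace is unramified in codimension one, so by purity it extends to a class in $R'(V_{(v)})$. Define $e'_x(F,\omega)$ to be its value at $v$. For a point that is not rational, first extend $k$ to $k(x)$.

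If $V$ is enlarged, the new class restricts to the old one, because both are given by the same formula at the generic point of $V_{(v)}$. So the definition depends neither on $V$ nor on the coordinates. It commutes with extensions of $k$.

After henselizing at any point of $V_{(v)}$, the finite scheme $\Gamma_{(x,v)}$ splits into its henselizations at the points above. This gives continuity in the sense of (F3). Conversely, continuity forces the definition, which gives uniqueness and étale locality.

Finally, apply (F3) and (a) to the family $f+V_0$. The classes defining $e_x(F,f)$ and $e'_x(F,df)$ agree at the generic point, so they are equal. This proves (b). ∎

### 6.3. Proof of Theorem 3(c)

The ℓ-adic case follows from the finite case by passing to the limit. So let $\Lambda$ be finite, and assume that $k$ is infinite. Let $N_0$ be the integer of §5 for a projective embedding of $X$.

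We first check that
$$e'_x(F,u^N\omega)=e'_x(F,\omega)\qquad\text{for units }u\text{ and }N_0\mid N.\tag{7}$$
By continuity it suffices to treat transversal points. There we may replace $u$ by the constant $u(x)$, since $d(u^N)=0$. The homothety by $u(x)^N$ acts on $\widetilde C$. It preserves $\mathcal E'$, by (F2) and the uniqueness in (a). This proves (7). In particular, the local factors of twisted forms are well defined.

Let $\omega\in H^0(X,\Omega^1(N'))$ have finitely many characteristic points, where $N'\ge0$ is a multiple of $N_0$. Choose a hyperplane section $H=\{a=0\}$ that misses these points and satisfies
$$\dim C|_H\le n-1,\qquad \dim C^{\rm sing}|_H\le n-2.$$

Put $N=N_0$, and let $s$ be a general form of degree $N+N'$. Forms of this degree generate 2-jets at every point. A dimension count and Lemma 6.1 give:

- $ds$ has no characteristic point on $H$;
- the set $\Sigma$ of pairs $(y,b)$ with $y\in H$, $b\in\mathcal O(N)|_y$ and $(ds+b\omega)(y)\in C$ is finite;
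- for $(y,b)\in\Sigma$, the point $y$ is transversal for $ds+b\omega$, where $b$ is treated as a constant in a local frame $l^N$.

Consider $\omega_\tau=ds+\tau a^N\omega$. Its characteristic locus misses $H$, so it is finite over $\mathbb A^1_\tau$. The total factors therefore form a class in $R'(\mathbb A^1)=R'(k)$. By the Corollary, applied at $\tau=0$, its determinant is $\det R\Gamma(X,F)$.

Now take $\tau=1/\delta$ with $\delta=\nu^N$, over the field $K$ of §5. By (7) and conservation, the points specializing outside $H$ have total factor $\sum_x\operatorname{Tr}e'_x(F,\omega)$. It remains to show that the other points contribute a trivial determinant.

Consider a point specializing to $y\in H$. The value $b=a^N/\delta$ is integral, because $\omega(y)\notin C$. So the pair specializes to some $(y,b_0)\in\Sigma$. We may work over the residue field of $(y,b_0)$.

Near this point the curve $\{(x,b):(ds+b\omega)(x)\in C\}$ is étale over the $b$-line. Let $T$ be its henselization. Since $\Sigma$ is finite, $a$ is nonzero on $T$. The points in question form the generic fibre $Z_K$ of
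$$Z=\{a^N=\delta b\}\subset T\times\mathbb A^1_\nu,$$
taken locally at the origin. It has degree $d=N\operatorname{ord}_T(a)$.

Since $d(a^N)=0$, the Jacobian of $\omega_\tau$ at such a point equals that of $ds+b\omega$ with $b$ held constant. These Jacobians define a morphism $T\to\widetilde C$. So all the local factors come from a single class $c\in R'(T)$, which is constant because $T$ is henselian. Their total is $c\cdot\operatorname{Tr}_{Z_K/K}(1)$.

By Weierstrass preparation, $a^N-\delta b=U\cdot P(b)$, with $U$ a unit and $P$ monic of degree $d$. Differentiating gives $P'=-\delta/U$ on $Z$. Hence $Z_K$ is étale, with discriminant
$$(-1)^{d(d-1)/2}(-\delta)^d\operatorname{Norm}(U)^{-1}.$$
Here $4\mid d$, and $\operatorname{Norm}(U)$ reduces to a $d$-th power. So the discriminant is a square, and $\operatorname{Tr}_{Z_K/K}(1)=d$.

The contribution is therefore $d\cdot c$. Its trace to $k$ has trivial determinant, because $d$ kills $A$. ∎

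## References

[A] T. Abe, *Ramification theory from homotopical point of view, I*, arXiv:2206.02401.

[B1] A. Beilinson, *Topological ε-factors*, Pure Appl. Math. Q. 3 (2007).

[B2] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016).

[G1] Q. Guignard, *Geometric local epsilon factors*, arXiv:1902.06523.

[G2] Q. Guignard, *Geometric local ε-factors in higher dimensions*, arXiv:1908.05888.

[Gr] M. Groechenig, *Higher de Rham epsilon factors*, arXiv:1807.03190.

[HS] D. Hansen and P. Scholze, *Relative perversity*, Comm. Amer. Math. Soc. 3 (2023).

[I1] L. Illusie, appendix to *Théorèmes de finitude en cohomologie ℓ-adique*, SGA 4½.

[I2] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).

[K] J. Kollár, *Nonrational hypersurfaces*, J. Amer. Math. Soc. 8 (1995).

[L] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

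[Pa] D. Patel, *De Rham ε-factors*, Invent. Math. 190 (2012).

[Po] B. Poonen, *Bertini theorems over finite fields*, Ann. of Math. 160 (2004).

[S1] T. Saito, *ε-factor of a tamely ramified sheaf on a variety*, Invent. Math. 113 (1993).

[S2] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017).

[SXY] T. Saito, J. Xiong and E. Yang, *Singular supports, characteristic cycles, and microlocalization of constructible sheaves*, arXiv:2609.06625.

[T1] D. Takeuchi, *Characteristic epsilon cycles of ℓ-adic sheaves on varieties*, arXiv:1911.02269.

[T2] D. Takeuchi, *On continuity of local epsilon factors of ℓ-adic sheaves*, arXiv:2003.06931.

[T3] D. Takeuchi, *Symmetric bilinear forms and local epsilon factors of isolated singularities in positive characteristic*, arXiv:2010.11022.

[UYZ] N. Umezaki, E. Yang and Y. Zhao, *Characteristic class and the ε-factor of an étale sheaf*, arXiv:1701.02841.

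[Y] S. Yasuda, *Local ε₀-characters in torsion rings*, J. Théor. Nombres Bordeaux 19 (2007).

[Z] T. Zhou, *On the stability of vanishing cycles of étale sheaves in positive characteristic*, arXiv:2307.00416.
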